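# LÉVY PROCESSES: CONNECTIVITY AND TOPOLOGICAL DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine planar duality with the isomorphism between local times and Gaussian fields in order to study the connected subsets of the range of a Lévy process.

Our main result is that the closed range of a symmetric $\alpha$-stable process is totally disconnected for every $\alpha<2$, unless the process lives on a line. Thus Mandelbrot's "Lévy dust" is indeed a dust. There is no connectivity transition, although in the plane the isotropic range is intersection-equivalent to a fractal percolation that has one.

We obtain the same conclusion for all isotropic pure-jump processes that satisfy a one-sided scaling condition, and for certain processes whose range has Hausdorff dimension two.

These results rest on a property of planar Brownian motion. Its path becomes totally disconnected when a scale-invariant Poisson family of time intervals, or of discs, is removed, however small the intensity.

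## 1. Introduction

The size of the range of a Lévy process $X$ in $\mathbf R^d$ is well understood. If $X$ is isotropic and $\alpha$-stable, then by Blumenthal and Getoor (1960),

$$\dim X([0,1])=\alpha\wedge d\qquad\text{a.s.}\tag{1.1}$$

Pruitt (1969) found the Hausdorff dimension of the range of a general Lévy process. Khoshnevisan and Xiao (2005) found the dimension and capacity of every image $X(G)$. They also solved Kahane's problem of deciding when two pieces of the path meet. For a symmetric stable process that is genuinely $d$-dimensional, and disjoint Borel sets $F,G\subset\mathbf R_+$, their answer is

$$\mathrm P\{X(F)\cap X(G)\ne\varnothing\}>0\iff \mathcal C_{d/\alpha}(F\times G)>0,\tag{1.2}$$

where $\mathcal C$ is Bessel–Riesz capacity. For later work on intersections, see Khoshnevisan and Xiao (2009) and Luks and Xiao (2018).

These results do not say whether the range contains a connected set with more than one point. The jumps cut the path at a dense set of times. But by (1.2), distinct pieces meet when $2\alpha>d$, and in the plane there are points of multiplicity $k$ when $k(2-\alpha)<2$ [Taylor (1966)].

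**QUESTION 1.1.** Can the self-intersections of a stable process of index $\alpha<2$ join its pieces into a nontrivial connected set?

Mandelbrot (1982) called the range a *Lévy dust*, "dust" being his word for a totally disconnected set. The name is easy to justify when there are no double points. On the line it is wrong for $\alpha>1$, since the range then contains intervals. More general one-dimensional processes are treated by Kesten (1976) and Mountford and Port (1991). We know of no result for the remaining cases

$$d=2,\quad 1<\alpha<2,\qquad\text{and}\qquad d=3,\quad 3/2<\alpha<2.\tag{1.3}$$

A bound on the multiplicity is not enough, because an interval is an at most two-to-one continuous image of a Cantor set.

In the plane, potential theory suggests a positive answer for $\alpha$ near $2$. The isotropic stable range hits sets with the same probabilities, up to constants, as fractal percolation with retention probability $2^{\alpha-2}$ [Peres (1996)]. When the retention probability is near one, fractal percolation contains nontrivial connected sets [Chayes, Chayes and Durrett (1988)]. So do the complements of scale-invariant Poisson soups of low intensity [Broman and Camia (2010)].

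We prove that the answer is nevertheless negative, for every symmetric stable process that is not confined to a line. See Theorem 2.1, which also covers many nonstable processes.

The proof has three parts.

1. By a theorem of Lupu (2016) and Zhai (2018), a Poisson cloud of reversible paths lies in a set $\{\eta>-h\}$, where $\eta$ is a centered Gaussian field. We show that deleting small squares independently with probability $q$ is at least as harmful as raising the level by a multiple of $q$. At level zero, symmetry bounds the crossing probability by $1/2$.
2. An isotropic stable range is a Brownian path with random time intervals removed. We use half of these intervals to make $h$ very small. We use the other half to empty squares with a probability $q$ that is much larger than $h$.
3. Other processes are embedded in an isotropic stable process of index close to $2$, by means of Rost's theorem.

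The exchange in the first part is in the spirit of Aizenman and Grimmett (1991), and of Duminil-Copin, Goswami, Raoufi, Severo and Yadin (2020), who trade Gaussian components for a Bernoulli parameter. Level sets of the planar free field were studied together with loop soups by Ding and Li (2018).

We end with some notation. A *continuum* is a compact connected set with more than one point. A *dust* is a compact set that contains no continuum. Brownian motion is denoted by $B$ and has generator $\Delta$. The letter $C$ stands for finite constants that may change from line to line.

## 2. The range of a Lévy process

Our main result is the following.

**THEOREM 2.1.** *Let $X$ be a Lévy process in $\mathbf R^d$, $d\ge2$, with Lévy measure $\Pi$. In each of the following cases, almost surely, $\overline{X([0,T])}$ is totally disconnected for all $T>0$.*

(a) *$X$ is symmetric and $\alpha$-stable, $0<\alpha<2$, and is not confined to a line.*

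(b) *$X$ is isotropic, has no Gaussian component, and for some $C$ and all small $r$,*
$$\int_{|z|\le r}|z|^2\,\Pi(dz)\le Cr^2\,\Pi\{|z|>r\}.\tag{2.1}$$

(c) *$X=B\circ\sigma$, where $\sigma$ is an independent subordinator with a nonincreasing log-convex potential density $v$. Moreover, for some $a<1/3$ and all small $t$,*
$$-\frac{t\,v'(t)}{v(t)}\ge\Big(\log\frac1t\Big)^{-a}.\tag{2.2}$$

Here $v'$ is the left derivative. Part (c) is proved in Section 3, given Theorem 3.1, and parts (a) and (b) in Section 6. We first record two consequences.

On the line, a symmetric stable range has measure zero if $\alpha\le1$. If $\alpha>1$, it contains intervals, because the local times are continuous [Boylan (1964)]. Hence (a) completes the classification.

**COROLLARY 2.2.** *The closed range of a nonzero symmetric $\alpha$-stable process contains a continuum if and only if either $\alpha=2$, or $\alpha>1$ and the process is confined to a line.*

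A countable union of dusts has topological dimension zero. A set of dimension zero does not disconnect a domain of $\mathbf R^d$ when $d\ge2$. Both facts are in Hurewicz and Wallman (1941), and they give the next statement.

**COROLLARY 2.3.** *In the cases of Theorem 2.1, the following hold almost surely.*

1. *The image $X(G)$ has topological dimension zero, for all nonempty $G\subset\mathbf R_+$ simultaneously.*
2. *The set $O\setminus\overline{X([0,T])}$ is connected, for every $T$ and every connected open set $O$.*
3. *The union of the ranges of countably many such processes has topological dimension zero, whatever their starting points.*

In particular, a Poisson cloud of stable paths does not percolate at any intensity.

## 3. Brownian motion and random cutouts

Let $\mu$ be a measure on $(0,\infty)$ whose tail $\bar\mu(\ell):=\mu([\ell,\infty))$ is finite. Take a Poisson process of points $(t,\ell)\in(0,\infty)^2$ with intensity $dt\,\mu(d\ell)$, and define

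$$\mathcal R_\mu:=\mathbf R_+\setminus\bigcup\,(t,t+\ell).\tag{3.1}$$

We call the removed intervals *cutouts*.

**THEOREM 3.1.** *Suppose that for some $a<1/3$ and $\ell_0\in(0,1)$,*
$$\bar\mu(\ell)\ge\frac1\ell\Big(\log\frac1\ell\Big)^{-a}\qquad\forall\,\ell\le\ell_0.\tag{3.2}$$
*If $B$ is an independent planar Brownian motion, then $B(\mathcal R_\mu\cap[0,T])$ is a.s. a dust for every $T$.*

There is a companion result for cutouts in space. Let $U_\gamma$ be the complement of a Poisson family of open discs in the plane, whose centers and radii have intensity $\gamma\,dx\,r^{-3}\mathbf 1_{\{r\le1\}}dr$.

**THEOREM 3.2.** *If $B$ is an independent planar Brownian motion, then $B([0,T])\cap U_\gamma$ is a.s. a dust for every $\gamma>0$ and every $T$.*

Both theorems are proved in Section 5.

**PROOF OF THEOREM 2.1(c).** Suppose that $t\mapsto\exp\int_t^1\bar\mu(s)\,ds$ is integrable at zero. Then $\mathcal R_\mu$ has the law of the closed range of a subordinator with this potential density [Fitzsimmons, Fristedt and Shepp (1985)]. We apply this with $\bar\mu:=-v'/v$. Then (2.2) becomes (3.2), and Theorem 3.1 settles the case $d=2$.

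In higher dimensions, a connected subset of the range projects to a single point in each coordinate plane. Hence it is a single point. $\square$

For $\bar\mu(\ell)=(1-\alpha/2)/\ell$, the subordinator is stable of index $\alpha/2$ [Mandelbrot (1972)]. Thus (c) includes every isotropic stable process of index less than $2$.

## 4. Background and three lemmas

We use three standard facts about compact sets $K\subset\mathbf R^2$.

- **(T1)** If $K$ meets every path that joins the bottom and the top of a closed rectangle within that rectangle, then the part of $K$ in the rectangle contains a continuum meeting both vertical sides.
- **(T2)** If for every $\varepsilon>0$ the set $K$ contains a finite sequence of diameter at least $1$ with steps at most $\varepsilon$, then it contains a continuum of diameter at least $1$. The same holds with any positive number in place of $1$.
- **(T3)** Every continuum contains a continuum that misses a prescribed point.

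Next, consider a connected network on a finite set $V\cup\{\partial\}$, with symmetric conductances $c_{xy}$. Its Gaussian free field $\eta$ vanishes at $\partial$ and has density proportional to $e^{-\mathcal E(\eta)/2}$, where $\mathcal E(f):=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$. Put $c_\partial:=\sum_xc_{x\partial}$.

**THEOREM 4.1** [Zhai (2018), Theorem 3.1; see also Lupu (2016)]. *Take a Poisson number, with mean $tc_\partial$, of independent excursions of the network walk from $\partial$. The set of visited points of $V$ is stochastically dominated by $\{x\in V:\eta(x)>-\sqrt{2t}\}$.*

Zhai's theorem bounds the square roots of the local times by $2^{-1/2}(\eta+\sqrt{2t})^+$. We use only the resulting comparison of supports. It derives from the Ray–Knight theorem of Eisenbaum, Kaspi, Marcus, Rosen and Shi (2000).

**THEOREM 4.2** [Rost (1971)]. *Let $Y$ be a transient Lévy process with potential measure $U$. If $\nu$ is a probability measure with $\nu*U\le U$, then $Y(\tau)$ has law $\nu$ for some finite randomized stopping time $\tau$.*

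The first lemma exchanges a small chance of deletion for a downward shift.

**LEMMA 4.3.** *Let $0<q<1$ and $\delta:=q/7$. There are standard normal variables $g,g'$ and a Bernoulli$(q)$ variable $\xi$, independent of $g$, such that*
$$g\le(1+\delta)g'-\delta\qquad\text{on }\{\xi=0\}.$$

**PROOF.** Let $\varphi$ be the normal density and $\bar F$ its tail. Put $t':=(t+\delta)/(1+\delta)$. It suffices to show that $(1-q)\bar F(t)\le\bar F(t')$ for all $t$. Indeed, this says that $(1+\delta)g'-\delta$ stochastically dominates the variable that equals $g$ when $\xi=0$ and $-\infty$ when $\xi=1$.

If $t\ge1$, then $t'\le t$, and the inequality is clear. If $t<1$, then $t<t'<1$ and $t'-t=\delta(1-t')$. Hence
$$\bar F(t)-\bar F(t')\le\delta\sup_{y\le1}(1-y)\varphi(y)\le\delta\le q\bar F(1)\le q\bar F(t).\qquad\square$$

The second lemma is a domination result of the kind studied by Liggett, Schonmann and Stacey (1997). Its explicit constant matters here.

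**LEMMA 4.4.** *Let $\{\chi_y\}$ be finitely many independent Bernoulli$(p)$ variables, and let $K,M\ge1$ be integers. Let $\{H_z\}$ be finitely many sets of indices. Suppose that each set has at most $K$ elements and each index lies in at most $M$ sets. Then $\{z:\chi\equiv1\text{ on }H_z\}$ stochastically dominates a set that contains each $z$ independently with probability $p^K/(4KM)$.*

**PROOF.** Take independent Bernoulli$(t)$ variables $\omega_z$, with $t:=1/(2KM)$. Define $Y_z:=\omega_z\prod_{y\in H_z}\chi_y$.

Fix $z$. Condition on $\{Y_{z'}\}_{z'\neq z}$ and on $\chi$ outside $H_z$. The likelihood $\mathcal L(c)$ of the observed values, given that $\chi=c$ on $H_z$, is a product over $z'$. At most $KM$ of the factors depend on $c$. A factor with $Y_{z'}=1$ is largest at $c\equiv1$. A factor with $Y_{z'}=0$ always lies in $[1-t,1]$. Therefore
$$\mathcal L(1)\ge(1-t)^{KM}\mathcal L(c)\ge\tfrac12\mathcal L(c)\qquad\forall c.$$
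By Bayes' formula, the conditional probability of $Y_z=1$ is at least $tp^K/2$. Revealing the $Y_z$ one at a time gives the domination. $\square$

The third lemma is the familiar stability of planar Brownian intersections.

**LEMMA 4.5.** *Let $I,I'$ be nondegenerate compact intervals. Let $B,B'$ be independent planar Brownian motions, or else let $B'=B$ with $I'$ strictly to the right of $I$. Almost surely, if $B(I)$ meets $B'(I')$, then any two curves that are uniformly close enough to $B|_I$ and $B'|_{I'}$ also meet.*

**PROOF.** Choose a smooth path on $[0,1]$ that starts at $0$, stays in the open unit disc, goes around the origin near radius $1/2$, and crosses itself transversally. It has a uniform neighborhood $\mathcal O$ whose members meet every curve from $\{|y|<1/10\}$ to $\{|y|>1\}$. The set $\mathcal O$ has positive Wiener measure.

Let $\tau$ be the first time in $I'$ at which $B'$ lies in $B(I)$. Since $B(I)$ has zero area, $\tau<\sup I'$ a.s. on the event of intersection. By the strong Markov property, scaling and Blumenthal's law,
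$$r^{-1}\big(B'(\tau+r^2\,\cdot\,)-B'(\tau)\big)\in\mathcal O$$
for arbitrarily small $r$. For small $r$, the curve $B|_I$ passes through $B'(\tau)$ and leaves the disc of radius $2r$ about that point. Small uniform perturbations of the two curves must therefore meet. $\square$

The lemma and its proof are local, so they apply on the torus as well.

## 5. Proof of Theorems 3.1 and 3.2

Identify $\mathbf T:=\mathbf R^2/\mathbf Z^2$ with $[-\frac12,\frac12)^2$. For $0<w\le1/16$, put
$$S:=[-2w,2w]\times[-w,w].$$
A set *crosses* $S$ if its intersection with $S$ contains a continuum that meets both vertical sides. For $m\ge3$ and $z\in2^{-m}\mathbf Z^2/\mathbf Z^2$, put
$$Q_{m,z}:=z+[-2^{-m},2^{-m}]^2.$$

### 5.1. A bound on crossing probabilities

Let $\sigma$ be a subordinator with unit drift and a finite Lévy measure $\nu$ of total mass $\kappa\ge0$. Its Laplace exponent is
$$\Phi(\lambda)=\lambda+\int(1-e^{-\lambda s})\,\nu(ds).$$
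Its closed range $\mathcal R'$ is a locally finite union of intervals.

Let $J$ be Poisson with mean $u$. For $j\ge1$, take a Brownian motion $B_j$ on $\mathbf T$ with uniform starting point, a copy $\mathcal R'_j$ of $\mathcal R'$, and a mean-one exponential variable $e_j$. All of these are independent. Define
$$Z':=\bigcup_{j\le J}B_j\big(\mathcal R'_j\cap[0,e_j]\big).\tag{5.1}$$

Let $\mathcal M$ be a finite set of integers $m\ge3$ that satisfy $4^m\ge1+\kappa$. Select each square $Q_{m,z}$, $m\in\mathcal M$, with probability $q$, independently of everything else. Let $D$ be the union of the selected squares.

**PROPOSITION 5.1.** *There is an absolute constant $c_0>0$ such that*
$$\sqrt{u/\Phi(1)}\le c_0\,q\,|\mathcal M|\quad\Longrightarrow\quad\mathrm P\{Z'\setminus D\text{ crosses }S\}\le\tfrac12.\tag{5.2}$$

**PROOF.** *Step 1: a finite network.* Let $N$ be a power of two with $N\ge2^{\max\mathcal M}$. Put $V:=N^{-1}\mathbf Z^2/\mathbf Z^2$, with inner product $\langle f,f'\rangle:=N^{-2}\sum_xf(x)f'(x)$. Let $W$ be the walk on $V$ that jumps to each neighbor at rate $N^2$, and let $\Delta_N$ be its generator.

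Kill the process $W\circ\sigma$ when $\sigma$ passes an independent mean-one exponential time. The result is a Markov chain with generator $-A$, where
$$A=\Phi(1-\Delta_N)=1-\Delta_N+\int\big(1-e^{-s}e^{s\Delta_N}\big)\,\nu(ds).\tag{5.3}$$
The matrix $A$ is symmetric. Its off-diagonal entries are nonpositive, and its row sums equal $\Phi(1)$.

Define conductances by $c_{xy}:=-N^{-2}A(x,y)$ for $x\ne y$, and $c_{x\partial}:=N^{-2}\Phi(1)$. Then $c_\partial=\Phi(1)$ and $\mathcal E(f)=\langle f,Af\rangle$. An excursion from $\partial$ visits the same sites as the killed chain started uniformly.

Let $Z'_N$ be given by (5.1), with walks $W_j$ in place of the $B_j$. By Theorem 4.1,
$$Z'_N\ \text{is stochastically dominated by}\ \{\eta>-h\},\qquad h:=\sqrt{2u/\Phi(1)}.\tag{5.4}$$

*Step 2: independent components of $\eta$.* Fix a smooth function $b\ge0$ supported in $[-1,1]^2$, invariant under a quarter turn, whose integer translates sum to one. Put $b_{m,z}(x):=b(2^m(x-z))$.

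Given coefficients $c_m=(c_{m,z})_z$ with Euclidean norm $|c_m|$, let $f_m:=\sum_zc_{m,z}b_{m,z}$. The supports have bounded overlap, so
$$\|f_m\|\le C2^{-m}|c_m|,\qquad\|\Delta_Nf_m\|\le C2^m|c_m|.$$
The integral in (5.3) has operator norm at most $\kappa$, and $1+\kappa\le4^m$. Hence $\|Af_m\|\le C2^m|c_m|$. For $k\le m$ in $\mathcal M$, this gives
$$|\langle Af_k,f_m\rangle|\le C2^{k-m}|c_k|\,|c_m|.$$
Summing, we find an absolute constant $s>0$ such that
$$\mathcal E\Big(\sum_{m\in\mathcal M}f_m\Big)\le s^{-2}\sum_{m\in\mathcal M}|c_m|^2.$$
Consequently, every linear functional $\Gamma$ on $\mathbf R^V$ satisfies
$$\operatorname{Var}\Gamma(\eta)=\sup_f\{2\Gamma(f)-\mathcal E(f)\}\ge s^2\sum_{m,z}\Gamma(b_{m,z})^2.$$
We may therefore realize $\eta$ as
$$\eta=\zeta+s\sum_{m,z}g_{m,z}b_{m,z},\tag{5.5}$$
where the $g_{m,z}$ are independent standard normal variables and $\zeta$ is an independent centered Gaussian field. The law of $\zeta$ is invariant under a quarter turn, since the covariances of $\eta$ and of the sum are.

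*Step 3: duality.* Apply Lemma 4.3 independently for each $(m,z)$. The variables $\xi_{m,z}$ define a set $D$ that has the required law and is independent of $\eta$. Put
$$\eta':=\zeta+s(1+\delta)\sum_{m,z}g'_{m,z}b_{m,z}.$$
Outside $D$, only bumps with $\xi_{m,z}=0$ contribute. For each $m$ the bumps sum to one. Hence
$$\eta\le\eta'-s\delta|\mathcal M|\qquad\text{on }V\setminus D.$$
Take $c_0:=s/(7\sqrt2)$. The hypothesis in (5.2) then reads $h\le s\delta|\mathcal M|$, and so
$$\{\eta>-h\}\setminus D\subset\{\eta'>0\}.$$

Let $\Sigma_N:=V\cap[-3w/2,3w/2]^2$. A nearest-neighbor path across $\Sigma_N$ from left to right shares a site with every such path from bottom to top. Thus a horizontal crossing by $\{\eta'>0\}$ excludes a vertical crossing by $\{\eta'<0\}$. These two events have the same probability, because the law of $\eta'$ is invariant under a change of sign and under a quarter turn. Together with (5.4), this yields
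$$\mathrm P\{Z'_N\setminus D\text{ contains a left–right nearest-neighbor crossing of }\Sigma_N\}\le\tfrac12.\tag{5.6}$$

*Step 4: the limit $N\to\infty$.* Keep $J$, the $\mathcal R'_j$, the $e_j$ and $D$ fixed. Couple the walks so that $W_j\to B_j$ locally uniformly, almost surely.

The time sets in (5.1) consist of finitely many intervals. Subdivide these dyadically. Almost surely, the conclusion of Lemma 4.5 holds for all of the countably many pairs of subintervals that are disjoint or belong to different paths.

Suppose that a continuum $\Gamma\subset(Z'\cap S)\setminus D$ meets both vertical sides of $S$. Choose $\varepsilon<w/8$ so that $2\varepsilon$ is less than the distance from $\Gamma$ to $D$. Take a subdivision in which all Brownian arcs have diameter less than $\varepsilon$, and retain the arcs that meet $\Gamma$. They are finitely many compact sets that cover $\Gamma$, so their intersection graph is connected.

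For large $N$, the lattice paths that correspond to two intersecting arcs share a site. This is clear if their time intervals are adjacent, and otherwise it follows from Lemma 4.5. The union of the retained lattice paths is therefore connected. It lies within $2\varepsilon$ of $\Gamma$, and it comes within $2\varepsilon$ of both vertical sides of $S$. Hence it avoids $D$ and crosses $\Sigma_N$. Fatou's lemma and (5.6) finish the proof. $\square$

### 5.2. From crossings to total disconnectedness

Let $R$ be a random compact subset of the plane. For an integer $k\ge1$, let $R(k,u)$ be the union of a Poisson$(u)$ number of independent copies of $x+R$. Here $x$ is uniform in $[-k,k]^2$ and independent of $R$.

**LEMMA 5.2.** *Suppose that $R$ has zero area a.s., and that its law is invariant under rotations. If*
$$\mathrm P\{R(k,u)\text{ crosses }S\}\le\tfrac12\qquad\forall\,k,u,w,\tag{5.7}$$
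*then $R$ is a.s. a dust.*

**PROOF.** We work with $x+R$ under the measure $dx\otimes\mathrm P$. Its distribution is invariant under rotations and translations.

Fix $w$. We claim that there are points $p$ on the bottom and $p'$ on the top of $S$ that are joined by a path in $S\setminus(x+R)$, for almost every $(x,\omega)$.

Suppose not, and fix a pair $(p,p')$. Almost everywhere, neither point lies in the compact set $x+R$. Hence there are relatively open segments $I\ni p$ and $I'\ni p'$ of the two sides with the following property: on a set of positive measure, no path in $S\setminus(x+R)$ joins $I$ to $I'$.

Finitely many products $I\times I'$ cover all pairs. Take $k$ large, and then $u$ large. With probability greater than $1/2$, each of these finitely many products is blocked by one of the copies in $R(k,u)$. By (T1), $R(k,u)$ then crosses $S$. This contradicts (5.7) and proves the claim.

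Put $r:=|p-p'|\in[2w,5w]$. By invariance, almost everywhere, every two neighboring points $y,y'$ of $r\mathbf Z^2$ are joined by a path that avoids $x+R$ and stays within $5w$ of $y$.

Given a point $z$, take the lattice square of side $20r$ centered at a lattice point nearest to $z$. Concatenate the paths along its boundary. The resulting loop avoids $x+R$. It has winding number one about $z$, and zero about every point at distance at least $20r$ from $z$. Hence every component of $x+R$ has diameter at most $200w$. The same is then true of $R$, almost surely. Let $w\to0$. $\square$

### 5.3. The two theorems

In both proofs we project $R(k,u)$ to the torus, where its starting points become uniform. We apply Proposition 5.1 with $ue^T$ in place of $u$. The number of paths with $e_j>T$ is then Poisson with mean $u$.

**PROOF OF THEOREM 3.2.** Let $R:=B([0,T])\cap U_\gamma$. Since $U_\gamma$ is stationary, $x+R$ has the law of $(x+B([0,T]))\cap U_\gamma$. Take $\sigma(t)=t$, so that $\Phi(1)=1$. Give each path its own copy of $U_\gamma$.

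Given $\varepsilon>0$, choose $J_0$ with $\mathrm P\{J>J_0\}<\varepsilon$. Select $Q_{m,z}$ if each of the first $J_0$ disc families has a disc with center in $z+[0,2^{-m})^2$ and radius in $[2^{2-m},2^{3-m})$. Such a disc covers the square. The selections are independent, and their probability $q>0$ does not depend on $(m,z)$.

On $\{J\le J_0\}$ we have $R(k,u)\cap S\subset Z'\setminus D$. Taking $|\mathcal M|$ large in Proposition 5.1 bounds the crossing probability by $\frac12+\varepsilon$. Now apply Lemma 5.2. $\square$

**PROOF OF THEOREM 3.1.** By (T3), a continuum in $B(\mathcal R_\mu\cap[0,T])$ contains another one at positive distance from $B(0)$. So it suffices to verify (5.7) for
$$R:=B(\mathcal R_\mu\cap[t_0,T]),\qquad 0<t_0<T.$$
We may assume that $a>0$. Fix $k,u,w$. For a large integer $m$, define
$$\tau:=4^{-m},\qquad n:=\log(1/\tau),\qquad\beta:=\tfrac12n^{-a},$$
$$b:=\tfrac{1+a}2,\qquad L:=\lceil e^{n^b}\rceil,\qquad\theta:=L\tau.$$
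Since $b<1$, we have $\theta\le t_0$ and $3\theta\le\ell_0$ for large $m$. The constants below do not depend on $m$.

*Step 1: two families of cutouts.* Let $\mu_\tau$ be the measure with tail $\beta/(\ell\vee\tau)$ for $\ell\le\ell_0$, and tail zero for $\ell>\ell_0$. By (3.2), $\bar\mu\ge2\bar\mu_\tau$. After shortening and deleting cutouts, we obtain a coupling in which
$$\mathcal R_\mu\subset\mathcal R'\cap\mathcal R'',$$
where $\mathcal R'$ and $\mathcal R''$ are independent copies of $\mathcal R_{\mu_\tau}$.

The set $\mathcal R'$ consists of exponential intervals of rate $\kappa:=\beta/\tau$, separated by independent and identically distributed finite gaps. It is therefore the closed range of a subordinator as in Section 5.1, and $1+\kappa\le4^m$. Moreover,
$$\mathrm P\{t\in\mathcal R'\}=\exp\Big(-\int_0^t\bar\mu_\tau(s)\,ds\Big)\le\Big(\frac{\tau}{t\wedge\ell_0}\Big)^\beta.$$
Since the drift is one and $\beta\le1/2$,
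$$\frac1{\Phi(1)}=\int_0^\infty e^{-t}\,\mathrm P\{t\in\mathcal R'\}\,dt\le C\tau^\beta=C\exp\big(-\tfrac12n^{1-a}\big).\tag{5.8}$$

Define $Z'$ by (5.1). Then $R(k,u)\cap S$ is contained in
$$Z:=\bigcup_{j\le J,\ e_j>T}B_j\big(\mathcal R'_j\cap\mathcal R''_j\cap[t_0,T]\big)\subset Z'.$$

*Step 2: few blocks of time visit any one square.* A *block* is a pair $(j,i)$ with $j\le J$ and $1\le i\le T/\theta$. Put $I_i:=[i\theta,(i+1)\theta]$. Let $H_z$ be the set of blocks $(j,i)$ such that $B_j(I_i\cap\mathcal R'_j\cap[0,T])$ meets $Q_{m,z}$. Define
$$l:=\lceil8n^b\rceil+1,\qquad K:=3l\lceil\log n\rceil,\qquad M:=\lceil C_1n^2L\rceil,$$
with $C_1$ a large constant. Let $\mathcal G$ be the event that every $H_z$ has at most $K$ elements and every block lies in at most $M$ of these sets. We claim that $\mathrm P(\mathcal G)\to1$ as $m\to\infty$.

By Lévy's modulus of continuity, the following holds with probability tending to one: $J\le\log n$, and on $[0,T+1]$ each $B_j$ oscillates by at most $n\sqrt\tau$ over intervals of length $\tau$, and by at most $n\sqrt\theta$ over intervals of length $\theta$. On this event, each block meets at most $M$ squares.

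Suppose in addition that $3l$ blocks of a single path belong to one $H_z$. Keeping every third block, we find times $t_1<\dots<t_l$ in $\mathcal R'\cap[0,T]$, at least $2\theta$ apart, at which the path is in $Q_{m,z}$. The integers $i_r:=\lfloor t_r/\tau\rfloor$ then satisfy the following for $2\le r\le l$.

- The gap $g_r:=i_r-i_{r-1}$ is at least $L$.
- The distance in $\mathbf T$ between $B(i_r\tau)$ and $B(i_{r-1}\tau)$ is at most $5n\sqrt\tau$.
- No cutout of $\mathcal R'$ starts at a time $i_r\tau-s$, with $0<s\le L\tau$, and has length at least $s+\tau$.

Fix the integers $i_r$. The heat kernel on $\mathbf T$ is at most $C/t$ for $t\le T$, so the second event has probability at most $Cn^2/g_r$. The third event has probability
$$\exp\Big(-\int_0^{L\tau}\frac{\beta\,ds}{s+\tau}\Big)\le L^{-\beta}.$$
All of these events are independent, because they concern disjoint Brownian increments and disjoint regions of the Poisson process. Summing over $i_1$ and over the gaps, the probability that such a sequence exists is at most
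$$Ce^n\big(Cn^3L^{-\beta}\big)^{l-1}.$$
Now $L^{-\beta}\le\exp(-\frac12n^{1-b})$, since $b-a=1-b$. For large $m$ the last display is therefore at most
$$Ce^n\exp\big(-\tfrac14(l-1)n^{1-b}\big)\le Ce^{-n}.$$
A union bound over at most $\log n$ paths proves the claim.

*Step 3: emptying squares.* Call the block $(j,i)$ *hidden* if a cutout of $\mathcal R''_j$ starts in $[(i-1)\theta,i\theta)$ and has length at least $3\theta$. Such a cutout covers $I_i$. Conditionally on $J$ and all the $B_j,\mathcal R'_j,e_j$, the blocks are hidden independently, each with probability
$$p:=1-e^{-\beta/3}\ge\beta/4.$$
If all blocks in $H_z$ are hidden, then $Z\cap Q_{m,z}=\varnothing$.

On $\mathcal G$, Lemma 4.4 shows that the squares missed by $Z$ conditionally dominate an independent selection of density $q:=p^K/(4KM)$. Let $D$ be the union of such a selection, independent of $Z'$, with $\mathcal M=\{m\}$. Then
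$$\mathrm P\{Z\text{ crosses }S\}\le\mathrm P(\mathcal G^c)+\mathrm P\{Z'\setminus D\text{ crosses }S\}.\tag{5.9}$$

*Step 4: conclusion.* Our choices give
$$\log(1/q)=O(n^b\log^2n).$$
The assumption $a<1/3$ is equivalent to $b<1-a$. Hence, by (5.8), $\sqrt{ue^T/\Phi(1)}=o(q)$. For large $m$, Proposition 5.1 bounds the last term of (5.9) by $1/2$. Letting $m\to\infty$ proves (5.7), and Lemma 5.2 completes the proof. $\square$

## 6. Proof of Theorem 2.1(a) and (b)

We transfer the result from isotropic stable processes by an embedding. For $0<\varepsilon\le1/2$, write $g(x):=|x|^{-\varepsilon}$ on $\mathbf R^2$.

**PROPOSITION 6.1.** *Let $X$ be a symmetric planar Lévy process without Gaussian component. Suppose that for some $\varepsilon\in(0,1/2]$ we have $\int(|z|^{2-\varepsilon}\wedge1)\,\Pi(dz)<\infty$ and*
$$\mathcal Lg(x):=\frac12\int\big[g(x+z)+g(x-z)-2g(x)\big]\,\Pi(dz)\le0\qquad\text{for a.e. }x.\tag{6.1}$$
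*Then $\overline{X([0,T])}$ is a.s. a dust for every $T$.*

**PROOF.** Treating $|x|\le2|z|$ and $|x|>2|z|$ separately, we find for each $\rho>0$ that
$$\int_{|x|\le\rho}|g(x+z)+g(x-z)-2g(x)|\,dx\le C(|z|^{2-\varepsilon}\wedge1).$$
Let $\psi\ge0$ be smooth with compact support. Then $g*\psi\in C_0^2$, and Fubini's theorem gives $\mathcal L(g*\psi)=(\mathcal Lg)*\psi\le0$. Hence $\mathrm E(g*\psi)(x+X(t))\le(g*\psi)(x)$. As $\psi$ is arbitrary,
$$\mathrm Eg(x+X(t))\le g(x)\qquad\text{for a.e. }x.\tag{6.2}$$

Let $Y$ be the isotropic planar stable process of index $2-\varepsilon$. Its potential density is a multiple of $g$. By (6.2) and Theorem 4.2, $X(t)$ has the law of $Y$ at a finite randomized stopping time. We iterate this with the strong Markov property. For every $t>0$, we obtain a coupling in which
$$\{X(it):0\le it\le T+1\}\subset\mathcal Z:=\overline{Y(\mathbf R_+)}.\tag{6.3}$$
The process $Y$ is transient. So by Theorem 2.1(c), the intersection of $\mathcal Z$ with any closed disc is a.s. a dust.

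Suppose that, with probability $2c>0$, the set $\overline{X([0,T])}$ contains a continuum of diameter at least $2r$ in the disc $\{|y|\le\rho\}$. As $t\to0$, the left side of (6.3) comes uniformly close to every point of $\overline{X([0,T])}$, almost surely. Hence for each $\delta>0$, with probability at least $c$, the set $\mathcal Z\cap\{|y|\le\rho+1\}$ contains a finite sequence of diameter at least $r$ with steps at most $\delta$.

These events decrease as $\delta\downarrow0$, so their intersection has probability at least $c$. By (T2), this is a contradiction. $\square$

**PROOF OF THEOREM 2.1(a).** Choose coordinates in the subspace spanned by the process. Every coordinate plane then carries a symmetric stable process that is not confined to a line. As in Section 3, we may therefore assume that $d=2$.

In polar coordinates $z=se$, we have $\Pi(dz)=s^{-1-\alpha}\,ds\,\Lambda(de)$. Here $\Lambda$ is a finite symmetric measure on the unit circle that is not carried by a line.

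We first make a linear change of variables, of the kind used by Lewis (1978). The function $A\mapsto\int|Ae|^\alpha\Lambda(de)$ tends to infinity with $\|A\|$, so it attains its minimum over the matrices of determinant one. Replacing $X$ by $AX$, we may assume that the minimum is at the identity. Differentiation along symmetric matrices of trace zero then gives
$$\int\big(1-2\langle x,e\rangle^2\big)\,\Lambda(de)=0\qquad\text{whenever }|x|=1.\tag{6.4}$$

For unit vectors $x$ and $e$ at angle $\varphi\in[0,\pi]$, put $\vartheta:=\varphi-\pi/2$. Then $1-2\langle x,e\rangle^2=\cos2\vartheta$ and $|x+se|\,|x-se|=|1+s^2e^{2i\vartheta}|$. By scaling, for $y>0$,
$$\int_0^\infty\log(1+s^2y)\,s^{-1-\alpha}\,ds=c_\alpha y^{\alpha/2},\qquad c_\alpha>0.$$
Continue this identity analytically to $|\arg y|<\pi$, and take real parts. We obtain
$$\int_0^\infty\log\big(|x+se|\,|x-se|\big)\,s^{-1-\alpha}\,ds=c_\alpha\cos(\alpha\vartheta).\tag{6.5}$$
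The values $\vartheta=\pm\pi/2$ follow by continuity. By (6.4) and (6.5), on the unit circle,
$$\mathcal L\log|x|=\frac{c_\alpha}2\int\big[\cos(\alpha\vartheta)-\cos(2\vartheta)\big]\,\Lambda(de).\tag{6.6}$$

Since $\alpha<2$ and $|2\vartheta|\le\pi$, the integrand is positive unless $\vartheta=0$. The measure $\Lambda$ is not carried by the line perpendicular to $x$, so (6.6) is positive. It is continuous in $x$, so it has a positive minimum on the circle.

Now put $f_\varepsilon:=(1-g)/\varepsilon$. We claim that $\mathcal Lf_\varepsilon\to\mathcal L\log|\cdot|$ uniformly on the unit circle as $\varepsilon\to0$. For the part of the integral with $s\le1/2$, use the convergence $f_\varepsilon\to\log|\cdot|$ in $C^2$ on $\{1/2\le|y|\le3/2\}$. For $s>1/2$, use
$$\big|f_\varepsilon(y)-\log|y|\big|\le\varepsilon\,(1+|y|^{-1/2})\log^2|y|$$
together with $|1-s|\le|x\pm se|\le1+s$. This proves the claim.

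Thus for small $\varepsilon<2-\alpha$ we have $\mathcal Lg<0$ on the circle. By homogeneity the same holds at every $x\ne0$, and Proposition 6.1 applies. $\square$

**PROOF OF THEOREM 2.1(b).** Define
$$\bar\Pi(r):=\Pi\{|z|>r\},\qquad H(r):=\int\big(1\wedge|z|^2r^{-2}\big)\,\Pi(dz).$$
Condition (2.1) says that for some $c_1>0$ and all $r\le r_0$,
$$\bar\Pi(r)\ge c_1H(r).\tag{6.7}$$
We also have $H(2r)\ge H(r)/4$.

Projection to a plane does not increase $H$. By isotropy, the projected tail at $r/2$ is at least a constant times $\bar\Pi(r)$. So (6.7) is inherited by the projection, and we may assume that $d=2$.

We may also change the jumps larger than $r_0$. Indeed, let $X^0$ be the process without these jumps. The closed range of $X$ on $[0,T]$ lies in a finite union of translates of that of $X^0$. Conversely, $X=X^0$ on $[0,T]$ on an event of positive probability that is independent of $X^0$. Thus the conclusion holds for $X$ if and only if it holds for $X^0$.

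Replace $\Pi$ on $\{|z|>r_0\}$ by a large multiple of $|z|^{-3}dz$. Then (6.7) holds for all $r>0$, possibly with a smaller $c_1$.

Since $rH'(r)=2\bar\Pi(r)-2H(r)$ almost everywhere, (6.7) implies that $\bar\Pi(r)\le H(1)r^{2c_1-2}$ for $r\le1$. This gives the moment condition of Proposition 6.1 when $\varepsilon<2c_1$.

Let $m(r)$ be the mean of $g$ over a circle of radius $r$ centered at a unit vector. For $r\le1$, Parseval's identity gives
$$m(r)=\sum_{k\ge0}\binom{-\varepsilon/2}{k}^2r^{2k}\le1+C\varepsilon^2r^2,$$
because $\big|\binom{-\varepsilon/2}{k}\big|\le C\varepsilon k^{-3/4}$ for $k\ge1$. For $r\ge1$ we have $m(r)=r^{-\varepsilon}m(1/r)$. Consequently,
$$m(r)-1\le C\varepsilon^2(1\wedge r^2)-\tfrac\varepsilon2\,\mathbf 1_{\{r>2\}}\qquad\forall r>0.$$
By isotropy and (6.7),
$$|x|^\varepsilon\mathcal Lg(x)\le C\varepsilon^2H(|x|)-\tfrac\varepsilon2\bar\Pi(2|x|)\le\varepsilon\big(C\varepsilon-\tfrac{c_1}8\big)H(|x|).$$
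This is nonpositive for small $\varepsilon$, and Proposition 6.1 applies. $\square$

## 7. Examples and remaining questions

### 7.1. Stable components and perturbations

Part (a) of Theorem 2.1 places no regularity condition on the spectral measure. For instance, it covers the process whose coordinates are independent symmetric $\alpha$-stable processes. When $1<\alpha<2$, the range of each coordinate contains intervals, while the range of the vector is a dust.

Part (b) covers every isotropic pure-jump process for which $\Pi\{|z|>r\}$ is regularly varying at zero with index in $(-2,0]$. This includes the relativistic, truncated and isotropically tempered stable processes.

### 7.2. A dust of Hausdorff dimension two

In Section 3, take $\bar\mu(\ell)=\ell^{-1}(\log(1/\ell))^{-1/4}$ for small $\ell$. Then $v(t)=t^{-o(1)}$ as $t\to0$. So $X=B\circ\sigma$ has Lévy exponent $|\xi|^{2-o(1)}$ at infinity.

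By Corollary 4.7 of Khoshnevisan and Xiao (2005), its range has Hausdorff dimension two. By Theorem 2.1(c), it is totally disconnected.

### 7.3. A dense set of jumps is not enough

The next result shows that some quantitative assumption on the jumps is necessary.

**PROPOSITION 7.1.** *There is a subordinator $\sigma$ with infinite Lévy measure such that the closed range of the planar process $B\circ\sigma$ contains a continuum with positive probability.*

**PROOF.** We take $\mu=\sum_k\delta_{\ell_k}$, with $\ell_k\le2^{-k}$ chosen inductively. Let $F_k$ be the image under $B$ of the part of $[0,1]$ left uncovered by the first $k$ families of cutouts. It is a finite union of Brownian arcs. Let $d_k$ be the largest diameter of a component of $F_k$, and put $F_0:=B([0,1])$.

Fix $\ell_1,\dots,\ell_{k-1}$, and fix the finitely many starting times in $[0,1]$ of the $k$th family. A starting time inside an earlier cutout has no effect when $\ell_k$ is small.

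Any other starting time $t$ is a.s. interior to the time interval of one arc, and $B(t)$ lies on no other arc. Also, $B([t-\delta,t])$ meets $B((t,t+\delta])$ for every $\delta>0$, almost surely. So for small $\ell_k$, removing $(t,t+\ell_k)$ disconnects no component. It follows that $d_k\to d_{k-1}$ a.s. as $\ell_k\to0$.

Choose $\ell_k$ so small that
$$\mathrm P\{d_k<d_{k-1}-2^{-k}\}\le2^{-k-1}\,\mathrm P\{d_0>2\}.$$
With positive probability, $d_k\ge1$ for all $k$. On this event, compactness shows that $\bigcap_kF_k=B(\mathcal R_\mu\cap[0,1])$ contains a continuum.

Finally, $\sum\ell_k<\infty$, so $\mathcal R_\mu$ is the closed range of a subordinator. It contains no interval, so the Lévy measure is infinite. $\square$

### 7.4. What remains open

We do not know the exact boundary between Theorem 3.1 and Proposition 7.1. In particular, we do not know whether the range of $B\circ\sigma$ is totally disconnected for every subordinator with zero drift.

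Our proof of Theorem 2.1(a) uses symmetry in (6.5), and we have not settled the case of general nonsymmetric stable processes. We also do not know whether $B(G)$ is a dust in the plane for every nonrandom compact set $G$ with $\dim G<1$.

Finally, one can ask whether any two complementary components of a planar Brownian path are joined by a curve that meets the path finitely often. This is among the open problems of Mörters and Peres (2010). Theorems 3.1 and 3.2 are consistent with a positive answer, but do not prove it.
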